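# Noise-Resilient Fermionic Ansätze without Jordan-Wigner Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive ansätze make the variational quantum eigensolver (VQE) more resilient to noise by making its circuits shorter. We show that shortening circuits is not enough for large systems. There are sparse, weakly correlated two-body Hamiltonians on $N$ spin-orbitals for which no ansatz recovers half of the correlation energy unless the error rate is $O(1/N)$ under the Jordan-Wigner encoding. Under any encoding of Majorana operators as Pauli strings, the rate must be $O(1/\log N)$.

We remove this dependence on $N$. The parity strings are dropped from the circuit, and the fermionic signs are computed classically from the measured bits. The method is variational and uses no ancillas. On the Hamiltonians above, an ordinary qubit-excitation circuit then recovers 99% of the correlation energy at an error rate independent of $N$.

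More generally, we treat any ansatz with a bounded number of layers. Its energy is reproduced to any fixed order in its charge-transfer angles, in constant depth, with a noise error per term proportional to the error rate $\eta$. For spatially local ansätze whose charge-transfer angles lie below a fixed threshold, the total error per term is $\eta^{1-o(1)}$. All results are analytical.

## 1 Introduction

### 1.1 Context and Motivation

The dissertation of Ramôa [1] compared ansätze by the noise they can withstand. For $H_2$, ADAPT-VQE [2] tolerated 850 times shorter coherence times and 150 times larger preparation and measurement errors than UCCSD. The dissertation also found, for small molecules, that deleting the Jordan-Wigner strings from the pool operators barely affects convergence. Each operator then has a circuit of constant size.

These findings leave open what happens as the system grows. The strings deleted from the ansatz remain in the Hamiltonian, where they expose each measured term to errors on many qubits. Our aim is a fermionic ansatz whose energy error per orbital is independent of the system size.

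### 1.2 State of the Art

Most progress has reduced gate counts. Examples are qubit excitations [3], coupled exchange operators [4], layered growth [5], pruning [6] and a 12-CNOT double excitation [7]. Dalton et al. [8] found numerically that the tolerable gate error is inversely proportional to the number of two-qubit gates.

Bravyi-Kitaev and ternary-tree encodings shorten the strings to logarithmic weight [9, 10]. Dynamical encodings give logarithmic overhead in general [11] and constant gate overhead on lattices [12]. Local encodings have constant weight [9, 13], but they need extra qubits and long-range entangled code states. Guaita, Eisert and Zimborás proved that such a cost is unavoidable for exact local encodings [14].

The closest work is by González-García, Gambetta and Santos [15]. They proved that local encodings give noise errors independent of system size for quadratic observables in states with decaying correlations. They also showed that Jordan-Wigner in two dimensions and Bravyi-Kitaev do not. To our knowledge, no ancilla-free encoding was known to be stable for general sparse connectivity.

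Several of our tools are borrowed. Applying a diagonal operator by post-processing comes from [16], and its unitary form from [17]; in both, the operator is a trained neural network. Expansions over fault paths are standard in threshold proofs [18]. Our hierarchical rule adapts the Bravyi-Haah decoder [19] and the island decomposition of [20]. What is new here is the choice of diagonal operator, which cancels the strings, and the resulting guarantees.

### 1.3 Objectives

We construct an $N$-qubit encoding that is exact on all states and local on the configurations that dominate an ansatz state. We prove that its errors are independent of $N$ (Theorems 1 and 2). We then prove that no Pauli encoding has this property, whatever ansatz it is combined with (Theorem 3).

### 1.4 Outline of the Document

Section 2 fixes the setting, and Section 3 describes the method. Section 4 bounds its error. Section 5 compares it with Pauli encodings, and Section 6 concludes. Two longer proofs are in the appendices.

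## 2 Theoretical Framework

### 2.1 Cells and Defects

Let $|0\rangle$ be the reference determinant. Let $b_p$ be the annihilation operator of mode $p$ if $p$ is virtual, and its creation operator if $p$ is occupied. Then $b_p|0\rangle=0$. Qubit $p$ stores $n_p=b_p^\dagger b_p$.

The modes are divided into *cells* of at most $m$ consecutive modes. A cell may be a spin-orbital, a spatial orbital or a small fragment. For a bit string $x$, let $A_c(x)$ be the ordered product of the $b_p^\dagger$ with $p\in c$ and $x_p=1$. The Jordan-Wigner basis is

$$|x\rangle_F=A_1(x)A_2(x)\cdots|0\rangle .$$

A cell is a *defect* if it contains an odd number of ones, and $\pi(x)$ is the set of defects. The factor $A_c(x)$ of any other cell commutes with the remaining factors. Only the order of the defects therefore affects the sign.

An even operator $O$ on a set $S$ of cells has *pattern* $\delta\subseteq S$ if it changes the parity of exactly the cells in $\delta$. The size of $\delta$ is even. The *bare operator* $O^Q$ is the Jordan-Wigner image of $O$ computed as if $S$ were the whole system. Moving $O$ past the other cells gives

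$${}_F\langle y|O|x\rangle_F=\kappa(\pi(x))\,\langle y|O^Q|x\rangle,\qquad 
\kappa(\pi)=(-1)^{\#\{(c,c')\,:\,c\in\delta,\ c'\in\pi\setminus S,\ c'<c\}}. \tag{1}$$

With single-mode cells, bare single and double excitations are, up to sign, the qubit excitations of [3]. These form the Eight Pool of [1].

### 2.2 Ansätze and Hamiltonians

An ansatz $U$ has $T$ layers of gates $e^{\theta_jK_j}$. Each $K_j$ is even and anti-Hermitian, has norm at most one, acts on a set $S_j$ of at most four cells, and has a pattern $\delta_j$. Gates in the same layer act on disjoint cells.

Gates with $\delta_j\ne\emptyset$ are *transfer gates*, and $\theta$ denotes the largest of their angles in absolute value. **All other angles are unrestricted.** For example, if the cells are spatial orbitals, then paired doubles and spin exchanges may be arbitrarily strong.

We use a distance between cells for which every $S_j$ has diameter at most one. The set of cells within distance $\rho$ of $S$ is written $S^{+\rho}$.

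The Hamiltonian is a sum of terms $h$. Each term is the Hermitian part of a multiple of an even product of operators $b_p,b_p^\dagger,n_p$ on at most eight distinct modes. These modes may lie anywhere. Allowing eight modes also covers the commutators that give the ADAPT-VQE gradients. We write

$$\|H\|_1=\sum_h\|h\|,\qquad E_U=\langle0|U^\dagger HU|0\rangle .$$

### 2.3 Noise

Circuits consist of one- and two-qubit gates between arbitrary qubits. A *location* is a preparation, a gate, an idle step or a single-qubit Pauli measurement. Noise of rate $\eta$ replaces each location by a channel on the same qubits, within diamond distance $\eta$ of the ideal one.

This includes thermal relaxation, depolarization, coherent errors and SPAM errors. The mean of the noisy energy estimator is denoted $E_{\rm meas}$.

## 3 Restoring the Fermionic Signs

### 3.1 Motivation

Consider $n$ disjoint excitations on the pairs $(i,n+i)$. The bare circuit prepares a product of the states $\cos\theta|00\rangle+\sin\theta|11\rangle$. The Jordan-Wigner string of the term coupling $i$ to $n+i$ covers one mode of every other pair. The expectation value of that term therefore has magnitude

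$$|\sin2\theta|\,|\cos2\theta|^{\,n-1},$$

whereas the fermionic ansatz gives $|\sin 2\theta|$. Deleting the strings is almost harmless for small $n\theta^2$, but it erases the term for large $n\theta^2$.

The missing sign is easy to recover. A measured bit string shows which pairs were excited, and this fixes the sign. We now extend this observation to overlapping excitations.

### 3.2 Grouping Rules

A *grouping rule of range $r$* selects, in each defect set $\pi$, disjoint subsets of even size called *groups*. The remaining defects are *strays*. The *status* of a cell says whether it is a non-defect, a stray or a member of a specified group. We require that the status of $c$ depend only on $\pi\cap\{c\}^{+r}$, and that its group lie in $\{c\}^{+r}$.

List the groups one after another, each in increasing order, and then list the strays in increasing order. Let $s(\pi)$ be the sign of this permutation of $\pi$. It does not depend on the order of the groups, because they are even. The encoding is

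$$W|x\rangle=s(\pi(x))\,|x\rangle_F . \tag{2}$$

Since $W$ is unitary, $W^\dagger HW$ has exactly the spectrum of $H$. Every qubit state therefore gives a variational energy. By (1),

$$W^\dagger OW=O^Q\sigma,\qquad \sigma(\pi)=s(\pi)\,s(\pi\oplus\delta)\,\kappa(\pi), \tag{3}$$

where $\oplus$ is symmetric difference and $\sigma$ acts as a diagonal operator. We have $\sigma(\pi\oplus\delta)=\sigma(\pi)$, and $\sigma=1$ if $\delta=\emptyset$.

### 3.3 Locality of the Signs

Call $\pi$ *clean* for $O$ if neither $\pi$ nor $\pi'=\pi\oplus\delta$ has a stray in $S^{+r}$.

**Lemma 1.** Whether $\pi$ is clean depends only on $\pi\cap S^{+2r}$. If $\pi$ is clean, the same is true of $\sigma(\pi)$.

*Proof.* The first claim follows from the range of the rule. For the second, call a group of $\pi$ or $\pi'$ *near* if it meets $S^{+r}$. Let $S'\subseteq S^{+2r}$ be the union of $S$ and all near groups.

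Cells outside $S^{+r}$ have the same status in $\pi$ and $\pi'$, and neither set has a stray in $S^{+r}$. Hence the defects of each set inside $S'$ are exactly its near groups. The defects outside $S'$ form the same groups and strays in both sets.

Let $O$ connect $x$ to $y$. Even factors commute, so we can write

$$W|x\rangle=A_{\rm in}(x)A_{\rm out}|0\rangle,\qquad W|y\rangle=A_{\rm in}(y)A_{\rm out}|0\rangle .$$

Here $A_{\rm out}$ acts outside $S'$. The factors $A_{\rm in}$ are even, act inside $S'$, and are ordered by the near groups. It follows that

$$\langle y|W^\dagger OW|x\rangle=\langle0|A_{\rm in}(y)^\dagger\,O\,A_{\rm in}(x)|0\rangle .$$

Thus $\sigma$ is given by (3) with all defects outside $S'$ discarded and the near groups kept. These groups are determined by $\pi\cap S^{+2r}$. ∎

Define $\sigma^{\rm loc}=\sigma$ on clean sets and $\sigma^{\rm loc}=1$ otherwise. This function is supported on $S^{+2r}$ and is invariant under $\pi\mapsto\pi\oplus\delta$.

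### 3.4 The Circuit

Each fermionic gate is replaced by

$$G_j=\exp\!\big(\theta_jK_j^Q\sigma_j^{\rm loc}\big). \tag{4}$$

For a gate with empty pattern, this is the bare gate, and it equals $W^\dagger e^{\theta_jK_j}W$ exactly.

For a transfer gate, choose $c\in\delta_j$. Its parity operator $Z_c$ anticommutes with $K_j^Q$. With $f=(1-\sigma_j^{\rm loc})/2$ we obtain

$$G_j=Z_c^{f}\,e^{\theta_jK_j^Q}\,Z_c^{f}.$$

No ancilla is needed to apply $Z_c^f$. First use CNOTs to place the parity of each cell of $S_j^{+2r}$ on one of its qubits. Then add the parity of $c$ to those of the other cells in $\delta_j$. By its invariance, $f$ is now a function of the parity qubits other than that of $c$. These control qubits represent operators that commute with $K_j^Q$.

Suppose $f$ has a Boolean formula of depth $\Delta$ and fan-in two. Barrington's theorem [21] gives a branching program of length $O(4^\Delta)$ over $A_5$. It evaluates to the identity when $f=0$ and to any prescribed nonidentity element when $f=1$.

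Following [22], realize $A_5$ as a group of qubit rotations. We take the prescribed element to be the half-turn about $z$. The program is then a sequence of two-qubit gates applying $Z_c^f$, up to a phase that depends only on the controls. Undo the CNOTs, apply the bare gate, and run the whole preceding sequence in reverse. The phase cancels.

Finally, split each layer into *rounds* in which the gates $G_j$ have disjoint supports. By greedy colouring, the number of rounds per layer is at most the largest number of cells in a ball of radius $4r+1$.

### 3.5 Hamiltonian Averaging

The bare form $h^Q$ of a term connects only two complementary assignments of the modes it flips. Its sign (3) is the same for both. The sign is therefore a function $\sigma_h(z)$ of the unflipped bits $z$. The term is estimated as follows:

1. Expand $h^Q$ in Pauli strings. These have $X$ or $Y$ on the flipped modes and $I$ or $Z$ elsewhere. Their coefficients have absolute sum at most $2\|h\|$.
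2. For each string, measure the flipped modes in the indicated bases and all other qubits in the $Z$ basis.
3. Multiply the outcome of the string by $\sigma_h(z)$.

This estimates $W^\dagger hW$ without bias. Each shot returns $\pm1$, so $O(\|H\|_1^2/\varepsilon^2)$ shots give statistical error $\varepsilon$, as for ordinary Pauli averaging. For the rules used below, $\sigma_h$ is computable in polynomial time.

## 4 Impact of Noise

### 4.1 Error of a Single Term

Let $h$ act on $S$. Its *cone* is built backwards from the region $S^{+2r}$. In each round, we include the gates that meet the current region and enlarge the region by their supports.

Let $V$ be the number of rounds times the final number of cells in the region. The cone has at most $V$ gates. Let $t\geq1$ bound the compiled depth of a round.

For a set $\Gamma$ of transfer gates, write $\partial\Gamma=\bigoplus_{j\in\Gamma}\delta_j$. Let $\mathcal B$ be a family of nonempty sets of transfer gates in the cone, closed under taking supersets. Assume that

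$$\Gamma\notin\mathcal B\ \Longrightarrow\ \partial\Gamma\text{ has no strays.} \tag{5}$$

Let $\mathcal U$ be the family of nonempty unions of minimal members of $\mathcal B$, and put

$$\alpha=\sum_{A\in\mathcal U}(2\theta)^{|A|}.$$

**Lemma 2.** The mean of the noisy estimate of $h$ differs from $\langle0|U^\dagger hU|0\rangle$ by at most $\|h\|\,\big(10\alpha+O(mVt\eta)\big)$.

*Proof.* We may assume $\alpha\le1$, since the bound is otherwise trivial.

*Step 1: noise.* The cone contains $O(mVt)$ locations, counting its preparations, idle steps and measurements. Making them ideal one at a time changes the estimate by $O(mVt\eta)\|h\|$.

The estimate is then ${\rm Tr}(h'\rho)$, where $h'=W^\dagger hW$. The state $\rho$ includes all noise outside the cone. Its marginal on $S^{+2r}$ equals that of $\psi^Q$, the state obtained by applying only the ideal gates of the cone.

Let $\psi^F$ be obtained from the same gates with each $G_j$ replaced by $W^\dagger e^{\theta_jK_j}W$. Even operators on disjoint modes commute, so the target value is $\langle\psi^F|h'|\psi^F\rangle$.

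*Step 2: the states.* In either circuit, write each transfer gate as $I+(G-I)$. Then $\psi=\sum_\Gamma\psi_\Gamma$, where $\Gamma$ lists the gates at which $G-I$ is taken. Each such factor has norm at most $\theta$, and it either preserves the defect set or changes it by $\delta_j$.

Every defect set met in forming $\psi_\Gamma$ is therefore $\partial\Gamma'$ for some $\Gamma'\subseteq\Gamma$. If $\Gamma\notin\mathcal B$, none of these sets has strays, by (5). The two circuits then act identically. They share the vector

$$\psi_g=\sum_{\Gamma\notin\mathcal B}\psi_\Gamma,$$

which is supported on configurations without strays.

To bound the remainder, use Möbius inversion:

$$1_{\mathcal B}(\Gamma)=\sum_{A\subseteq\Gamma}\mu(A),\qquad \mu(A)=\sum_{\Gamma\subseteq A}(-1)^{|A\setminus\Gamma|}\,1_{\mathcal B}(\Gamma).$$

Clearly $|\mu(A)|\le2^{|A|}$. If some $j\in A$ belongs to no minimal member of $\mathcal B$ contained in $A$, the terms $\Gamma$ and $\Gamma\cup\{j\}$ cancel. Hence $\mu$ vanishes outside $\mathcal U$.

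The vector $\sum_{\Gamma\supseteq A}\psi_\Gamma$ is the output of the circuit with $G-I$ at the gates of $A$ and unitaries elsewhere. Its norm is at most $\theta^{|A|}$. Consequently

$$\|\psi^Q-\psi_g\|\le\alpha,\qquad\|\psi^F-\psi_g\|\le\alpha. \tag{6}$$

*Step 3: the observable.* Let $h^{\rm loc}=h^Q\sigma^{\rm loc}$, and let $P$ project onto configurations with no stray in $S^{+r}$. Both operators are supported on $S^{+2r}$, and $P(h'-h^{\rm loc})P=0$.

By (6), ${\rm Tr}((I-P)\rho)=\|(I-P)\psi^Q\|^2\le\alpha^2$. The Cauchy-Schwarz inequality gives

$$|{\rm Tr}((h'-h^{\rm loc})\rho)|\le4\alpha\|h\|.$$

Next, ${\rm Tr}(h^{\rm loc}\rho)=\langle\psi^Q|h^{\rm loc}|\psi^Q\rangle$. By (6), this is within $3\alpha\|h\|$ of

$$\langle\psi_g|h^{\rm loc}|\psi_g\rangle=\langle\psi_g|h'|\psi_g\rangle .$$

The latter is within $3\alpha\|h\|$ of the target value. ∎

### 4.2 Application to Arbitrary Connectivity

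Split $H=H_0+H_1$, where $H_0$ contains the terms with empty pattern.

**Theorem 1.** Fix $T$, $m$ and $k\ge1$. There is a constant $C$, depending only on these, with the following property. Every $T$-layer ansatz has an encoding (2) and an $N$-qubit circuit of depth at most $C$ such that, for every $H$,

$$|E_{\rm meas}-E_U|\le C\,\|H\|_1\,(\theta^{k+1}+\eta).$$

For $k=1$, the circuit may consist of the bare gates alone, and

$$|E_{\rm meas}-E_U|\le C\,\big(\theta^3\|H_0\|_1+\theta^2\|H_1\|_1+\eta\|H\|_1\big). \tag{7}$$

*Proof.* Join two cells when some gate acts on both, and use the graph distance. The degree is at most $3T$.

Link defects at distance at most $k$. The groups are the linked components that have even size at most $4k$. This rule has range $r=4k^2$. The depth, $V$ and $t$ are therefore bounded in terms of $T$, $m$ and $k$.

Suppose $|\Gamma|\le k$. Split $\Gamma$ into classes connected by overlapping supports. Each class contributes an even set of defects of diameter at most $k$, which lies in one linked component. Every component is thus a disjoint union of even sets and has at most $4k$ elements. So (5) holds with $\mathcal B=\{\Gamma:|\Gamma|>k\}$.

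If $2V\theta\le1$, then

$$\alpha\le\sum_{n>k}\frac{(2V\theta)^n}{n!}\le(2V\theta)^{k+1},$$

and Lemma 2 gives the first bound. If $2V\theta>1$, the bound is trivial for large enough $C$.

Now let $k=1$. Step 2 of Lemma 2 uses the sign of a transfer gate only on the pair of defect sets $\emptyset$ and $\delta_j$. Since $\delta_j$ is a single group, this sign is $+1$. The bare gates therefore satisfy the same bound.

It remains to gain one order for a term with empty pattern. For such a term, $h'=h^Q$. We have $\psi^Q-\psi^F=O(\theta^2)$, and both states equal $\psi_\emptyset+O(\theta)$. Their expectation values thus differ by

$$2\,{\rm Re}\,\langle\psi_\emptyset|h^Q|\psi^Q-\psi^F\rangle+O(\theta^3)\|h\|.$$

The vector $h^Q\psi_\emptyset$ has no defects, so only the defect-free part of $\psi^Q-\psi^F$ matters. For $|\Gamma|=2$, a path ending without defects is either $\emptyset\to\emptyset\to\emptyset$ or $\emptyset\to\delta_j\to\emptyset$. Both circuits give these paths the same amplitudes. The sets with $|\Gamma|\ge3$ contribute $O(\theta^3)$. ∎

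The encoding depends on the supports of the gates but not on their angles. It stays fixed while the angles are optimized.

### 4.3 Application to Spatially Local Ansätze

The constant in Theorem 1 grows with $k$, so a fixed $\theta$ leaves a residual error. Spatial locality removes it.

**Theorem 2.** Let the cells lie at distinct points of $\mathbb Z^D$, and let every gate have diameter at most an integer $\ell$ in the maximum norm. There are $\theta_*>0$ and $C$, depending only on $T,m,D,\ell$, with the following property. If $\theta\le\theta_*$ and $0<\varepsilon\le1/100$, there are an encoding (2) and an $N$-qubit circuit of depth at most

$$\Lambda(\varepsilon)=\exp\!\big(C(\log\log(1/\varepsilon))^2\big)$$

such that, for every $H$,

$$|E_{\rm meas}-E_U|\le C\,\|H\|_1\,\big(\varepsilon+\eta\Lambda(\varepsilon)\big).$$

The proof is in Appendix A. Taking $\varepsilon=\eta$ gives an error of $\|H\|_1\,\eta^{1-o(1)}$. The exponent is optimal, because readout errors alone shift $\langle n_p\rangle$ by order $\eta$.

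## 5 Comparison with Pauli Encodings

A *Pauli encoding* represents the $2N$ Majorana operators by anticommuting Pauli strings on any number of qubits. This class contains Jordan-Wigner in every ordering, Bravyi-Kitaev, all ternary trees and all their Clifford transforms. It also contains the final encoding of any dynamical Jordan-Wigner scheme.

### 5.1 Application to Sparse Double Excitations

Take a simple $d$-regular bipartite graph on $n+n$ vertices whose biadjacency matrix has second singular value at most $2\sqrt d$. For each $d\ge3$, such graphs exist for infinitely many $n$ [23].

Assign one occupied mode to each left vertex $i$. Assign one occupied and two virtual modes to each right vertex $a$, and let $c_a$ be the product of their three operators $b$. There are $N=4n$ modes and $M=nd$ edges. Each $B_{ia}=b_ic_a$ is a number-conserving double de-excitation. For $\omega,\theta>0$, set

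$$H=\omega\sum_pn_p+v\sum_{\text{edges }(i,a)}\big(B_{ia}+B_{ia}^\dagger\big),\qquad v=4\omega\theta,\qquad E_*=\frac{Mv^2}{4\omega}.$$

The reference energy is zero.

**Theorem 3.** Let $0<\theta\le1$ and $0<\eta\le1$.

(a) The ground energy is at least $-E_*$.

(b) A $d$-layer circuit of qubit excitations, measured as in Section 3.5 under noise of rate $\eta$, satisfies

$$|E_{\rm meas}+E_*|\le C_d\,(\theta+\eta/\theta^2)\,E_*,$$

where $C_d$ depends only on $d$.

(c) In any Pauli encoding, take any state and apply $\rho\mapsto(1-\eta)\rho+\eta I/2$ to each qubit. The resulting energy is at least

$$-8\Big(\frac2{\sqrt d}+n^{-\eta}\Big)E_* .$$

For Jordan-Wigner in any ordering, $n^{-\eta}$ can be replaced by $1/(\eta n)$.

The proof is in Appendix B. The noise in (c) has rate at most $2\eta$. It is equivalent to flipping each single-qubit measurement outcome with probability $\eta/2$, with everything else perfect.

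### 5.2 Discussion

Fix $d=4096$, and then choose $\theta$ and $\eta_0>0$ so that $C_d(\theta+\eta_0/\theta^2)\le1/100$. Theorem 3 gives the following comparison.

| Method | Energy sought | Condition on $\eta$ |
|---|---|---|
| Jordan-Wigner, any ansatz | $-E_*/2$ | requires $\eta\le128/N$ |
| Any Pauli encoding, any ansatz | $-E_*/2$ | requires $\eta\le\ln32/\ln(N/4)$ |
| Qubit excitations with encoding (2) | within $E_*/100$ of $-E_*$ | $\eta\le\eta_0$ suffices for all $N$ |

The first row applies to every Jordan-Wigner-based method in [1–7], whichever pool, growth rule or pruning rule is used. Relative to these methods, the tolerable error rate improves by a factor $\Omega(N)$. Relative to the best Pauli encoding, it improves by a factor $\Omega(\log N)$. The circuit that achieves this has no gates beyond the qubit excitations themselves.

The comparison concerns direct estimation of the energy of one prepared state in the given orbital basis. It does not cover error mitigation, a separate truncated circuit for each term, or stabilizer encodings with ancillas.

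There is no conflict with [14]. Our encoded operators are nonlocal on configurations with nearby strays, and the proofs show that those configurations are rare.

## 6 Conclusions and Future Work

Deleting the Jordan-Wigner strings, as studied in [1], can erase correlation terms in large systems. It becomes accurate uniformly in $N$ once the signs are restored from the measured defects. The same step gives a noise tolerance independent of system size, which no Pauli encoding provides.

The results have limits. They require a bounded number of layers and small transfer angles, and they concern the evaluation of a given ansatz and its gradients. They do not show that an adaptive search finds a good ansatz. The constants are very pessimistic, and no gain is claimed for any particular small molecule. Local expectation values of such shallow circuits can also be computed classically at a cost independent of $N$, so no quantum advantage is claimed.

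Two questions remain. One is whether arbitrary accuracy at fixed $\theta$ is possible on every bounded-degree graph. The other is the molecular size at which the classical signs begin to help in practice.

## Appendix A: The Hierarchical Grouping Rule

This appendix proves Theorem 2. Divide all distances by $\ell$, and place each gate at one of its cells. A half-open unit cube then contains at most $g=T\ell^D$ gates.

**The rule.** There are $L$ stages, $l=0,\dots,L-1$, with $R_l=4\cdot16^l$. At stage $l$, a set of ungrouped defects becomes a group if it satisfies three conditions:

- Its size is even.
- Its diameter is at most $R_l$.
- Its distance from all other ungrouped defects exceeds $R_l$.

Such sets are disjoint. Each stage looks a distance at most $2R_l$, so the rule has range $r=16^L$.

Each stage uses only conjunctions, disjunctions and parities of $r^{O(1)}$ bits. The final sign is a parity of $r^{O(1)}$ inversions. Thus $\sigma^{\rm loc}$ has a formula of depth $O(L\log r)=O(L^2)$, and Section 3.4 gives $t=2^{O(L^2)}$.

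There are $O(r^D)$ rounds, each of which enlarges the radius of a cone by $O(r)$. Hence $V=r^{O(1)}$.

**When the rule leaves no strays.** Call a nonempty set $A$ of gates *$l$-dense* if, for every $j\in A$ and every $0\le i\le l$, at least $2^i$ members of $A$ lie within distance $16^i$ of $j$. Let $\mathcal B$ consist of the sets that contain an $L$-dense subset. We verify (5).

Start from $\Gamma_0=\Gamma\notin\mathcal B$. Call $j\in\Gamma_l$ a *centre* if no gate of $\Gamma_l$ lies at a distance from $j$ in $(16^l,\,7\cdot16^l]$. Its *island of level $l$* consists of the gates of $\Gamma_l$ within $16^l$ of it. Two such islands that meet are equal, since each lies within $3\cdot16^l$ of the other's centre. Remove all these islands to obtain $\Gamma_{l+1}$.

We claim that every $j\in\Gamma_l$ belongs to an $l$-dense subset of $\Gamma$ lying within $16^l/2$ of $j$. For $l=0$, take $\{j\}$.

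A gate $j\in\Gamma_{l+1}$ is not a centre, so some $j'\in\Gamma_l$ lies at a distance in $(16^l,\,7\cdot16^l]$. The two $l$-dense sets of $j$ and $j'$ are disjoint. Their union has at least $2^{l+1}$ elements and lies within $8\cdot16^l$ of $j$. It is therefore $(l+1)$-dense, which proves the claim.

It follows that $\Gamma_L$ is empty, so the islands partition $\Gamma$. The defects of a level-$l$ island form an even set of diameter at most $2\cdot16^l+2\le R_l$. Their distance from the defects of any other island of level at least $l$ exceeds $6\cdot16^l-2\ge R_l$.

We now induct on the stages. Suppose that before stage $l$, all defects of lower-level islands have been grouped, and that every other island has an even number of ungrouped defects. The remaining islands are more than $R_l$ apart. Each new group therefore lies in one island, which preserves evenness. The ungrouped defects of a level-$l$ island satisfy all three conditions and become a group. After the last stage, no strays remain.

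**Counting dense sets.** A union of $L$-dense sets is $L$-dense. Every member of $\mathcal U$ is therefore $L$-dense and has at least $2^L$ elements.

Let $A$ be $L$-dense with $n$ elements. In nested grids of side $16^l$, let $n_l$ be the number of cubes that meet $A$. Each such cube, together with its neighbours, contains at least $2^l$ members of $A$. Each member is counted at most $3^D$ times, so

$$n_l\le3^Dn/2^l .$$

The set $A$ is specified by three choices:

1. Its cubes at level $L$, in at most $(V+1)^{3^Dn/2^L}$ ways.
2. The occupied subcubes of each occupied cube at levels $L,\dots,1$. There are at most $3^Dn$ such cubes, each with $16^D$ subcubes. This gives at most $2^{48^Dn}$ possibilities.
3. Its gates in each occupied unit cube, in at most $2^{gn}$ ways.

Since $V=2^{O(L)}$, we have $V+1\le2^{2^L}$ for all $L$ above a constant $L_0$. For these $L$, there are at most $C_0^n$ dense sets of size $n$, where $C_0=2^{3^D+48^D+g}$.

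Set $\theta_*=1/(4C_0)$. Then

$$\alpha\le\sum_{n\ge2^L}(2C_0\theta)^n\le2\cdot2^{-2^L}.$$

Choose the least $L\ge L_0$ that makes this at most $\varepsilon$. Then $L=O(\log\log(1/\varepsilon))$, and both the depth and $Vt$ are $2^{O(L^2)}$. Summing Lemma 2 over the terms proves Theorem 2. ∎

## Appendix B: Bounds for the Sparse Hamiltonian

This appendix proves Theorem 3. For a given state, write $\mathcal N=\sum_p\langle n_p\rangle$.

**Part (a).** Put $\xi_{ia}=|\langle b_ic_a\rangle|$. The operators $c_a$ are odd and act on disjoint modes. For a unit vector $u$, the operator $X=\sum_au_ac_a$ therefore satisfies $XX^\dagger+X^\dagger X\le I$, so $\|X\|\le1$.

By Cauchy-Schwarz, $\sum_a\xi_{ia}^2\le\langle n_i\rangle$. Exchanging the roles of $b_i$ and $c_a$ gives

$$\sum_i\xi_{ia}^2\le\langle c_a^\dagger c_a\rangle\le\langle n_p\rangle$$

for each of the three modes $p$ of $a$. Summing these inequalities yields $4\sum_{i,a}\xi_{ia}^2\le\mathcal N$. Hence

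$$\langle H\rangle\ge\sum_{\rm edges}\big(4\omega\xi_{ia}^2-2v\xi_{ia}\big)\ge-E_*.$$

**Part (b).** Use single-mode cells. Split the edges into $d$ perfect matchings, and apply $\exp(-\theta(B_{ia}^\dagger-B_{ia}))$ along one matching in each layer.

Each term of $H$ depends on a number of gates bounded in terms of $d$. Taylor expansion gives

$$\langle n_p\rangle=d\theta^2+O_d(\theta^3),\qquad\langle B_{ia}+B_{ia}^\dagger\rangle=-2\theta+O_d(\theta^2).$$

Since $E_*=4M\omega\theta^2$, it follows that $E_U=-E_*\,(1+O_d(\theta))$. Now apply (7) with $\|H_0\|_1=N\omega$ and $\|H_1\|_1=4M\omega\theta$.

**Part (c).** Expectation values below are taken before the noise. Put $\lambda=1-\eta$. The noise multiplies a Pauli string of weight $w$ by $\lambda^w$. It moves each $\langle n_p\rangle$ towards $1/2$, so the diagonal energy afterwards is at least $\omega\mathcal N/2$.

In Majorana operators, $B_{ia}+B_{ia}^\dagger$ is a sum of eight Hermitian Pauli strings with coefficients $\pm1/8$. Fix one of the eight types. Up to a phase, its string is $P_{ia}=P_iP_a$. Here $P_i$ is one Majorana operator of mode $i$, and $P_a$ is a product of one Majorana operator from each mode of $a$. Let $w_{ia}$ be the weight of $P_{ia}$, defined for all pairs $(i,a)$.

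For fixed $a$, the strings $P_{ia}$ anticommute with one another. They also anticommute with $1-2n_p$ for any mode $p$ of $a$. The squared expectation values of anticommuting Hermitian involutions sum to at most one. Hence

$$\sum_i\langle P_{ia}\rangle^2\le1-\langle1-2n_p\rangle^2\le4\langle n_p\rangle .$$

Let $\beta$ be the largest value, over the eight types, of $M^{-1}\sum_{\rm edges}\lambda^{2w_{ia}}$. By Cauchy-Schwarz, the energy after the noise is at least

$$\frac{\omega\mathcal N}2-2v\sqrt{\beta M\mathcal N}\ \ge\ -\frac{2\beta Mv^2}{\omega}=-8\beta E_*. \tag{8}$$

It remains to bound $\beta$. The weight $w_{ia}$ counts the qubits on which $P_i$ and $P_a$ differ, so

$$\lambda^{2w_{ia}}=\prod_q\Big(\lambda^2+(1-\lambda^2)\,\mathbf 1[P_i(q)=P_a(q)]\Big).$$

Each factor is an inner product of unit vectors. Taking tensor products, we obtain unit vectors with $\lambda^{2w_{ia}}=\langle f_i,f_a\rangle$.

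The biadjacency matrix is $d/n$ times the all-ones matrix, plus a matrix of norm at most $2\sqrt d$. Therefore

$$\frac1M\sum_{\rm edges}\lambda^{2w_{ia}}\le\frac2{\sqrt d}+\frac1{n^2}\sum_{i,a}\lambda^{2w_{ia}}. \tag{9}$$

For fixed $i$, the strings $P_{ia}$ also anticommute with one another. As in [10], choose $X$, $Y$ or $Z$ uniformly at random on each qubit. A string of weight $w$ agrees with this choice on its support with probability $3^{-w}$, and two anticommuting strings cannot both agree. Thus $\sum_a3^{-w_{ia}}\le1$.

Since $\lambda^2\le3^{-\eta}$, concavity gives

$$\frac1n\sum_a\lambda^{2w_{ia}}\le\Big(\frac1n\sum_a3^{-w_{ia}}\Big)^{\eta}\le n^{-\eta}.$$

Together with (8) and (9), this proves the general bound.

Under Jordan-Wigner, the support of $P_{ia}$ contains the interval from mode $i$ to one of the modes of $a$. Distinct vertices $a$ have distinct modes, and at most two modes lie at any given distance from $i$. Hence

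$$\sum_a\lambda^{2w_{ia}}\le2\sum_{j\ge1}\lambda^{2j}\le\frac1\eta .$$

Substituting this into (9) proves the last claim. ∎
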